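# A short proof that pairwise intersecting circles form at most 2n − 2 digons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ackerman, Damásdi, Keszegh, Pinchasi and Raffay proved Grünbaum's digon conjecture for circles: a non-trivial simple arrangement of $n$ pairwise intersecting circles has at most $2n-2$ digons. We give a one-page proof. The three geometric lemmas behind the original proof are replaced by evaluating a linear combination of four circle equations at two points. The only outside result used is Euler's bound for bipartite planar graphs.

## 1. The theorem

Consider $n$ distinct circles in the plane, every two of which meet, either by crossing or by touching. A *vertex* is a point lying on at least two circles. The vertices cut the circles into open arcs called *edges*, and the circles cut the plane into open regions called *faces*. The arrangement is *simple* if no point lies on three circles. It is *trivial* if there are two points that lie on all the circles.

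A *digon* is a face bounded by exactly two edges, one on each of two crossing circles. We say that these circles *form* the digon. A digon is thus one of the four regions into which its two circles cut the plane: the intersection of their discs (a *lens*), a difference of their discs (a *lune*), or the unbounded region. We count all three kinds. Remark 2 covers the degenerate two-edged faces that touching circles can create when $n\le 3$.

**Theorem** (Ackerman, Damásdi, Keszegh, Pinchasi and Raffay [1]). *Every non-trivial simple arrangement of $n$ pairwise intersecting circles has at most $2n-2$ digons.*

### Previous work

Grünbaum [7, Conjecture 3.6] conjectured this bound for pseudocircles, and his construction attains it for every $n\ge4$. Agarwal et al. [3] proved the conjecture when all the pseudocircles surround a common point. Felsner, Roch and Scheucher [6] proved it when some three pseudocircles pairwise form digons. For circles, Alon, Last, Pinchasi and Sharir [4] bounded the number of lunes by $2n-4$, and Pinchasi [8] bounded the number of lenses by $2n-2$.

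I know of two earlier proofs of the Theorem. Both show that a bipartite graph with two nodes per circle and two edges per digon is planar.

* The proof in [1] draws this graph on a sphere. It excludes crossings by three separate geometric lemmas: one for two lunes (from [4]), one for two lenses (from [8], and reproved in [1]), and one for a lens and a lune. These lemmas make up most of the proof. The centres are first put in general position by an inversion.
* The proof in [2], by the same authors, settles the more general conjecture for pseudocircles. It routes the edges along an auxiliary curve, checks by a case analysis that independent edges cross an even number of times, and applies the strong Hanani–Tutte theorem.

Damásdi [5] has recently related the bound to other occurrences of $2n-2$, such as Vázsonyi's problem on diameters in $\mathbb R^3$.

### What is new

The doubled graph and its spherical drawing are due to [1], as is the statement of Step 1 below. A similar drawing appears in Swanepoel's proof of Vázsonyi's conjecture [9].

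The new part is Step 3, the proof that the drawing has no crossings, which is where the difficulty lay. We write the drawing in terms of the coefficients of the circle equations. A crossing then says that a certain combination of these equations is constant, whereas that combination is positive at one vertex and non-positive at another.

This one computation replaces all three lemmas. The authors of [1] expected that a unified version of them should exist. The proof does not distinguish lenses from lunes, needs no general position of the centres, and allows touching circles. It uses the equations of the circles, so it does not reprove the pseudocircle theorem of [2].

## 2. The proof

The only non-trivial arrangement with $n\le2$ consists of two touching circles, and it has no digon. So let the circles be $C_1,\dots,C_n$ with $n\ge3$, and let $m$ be the number of digons. The two *sides* of a circle are its open interior and its open exterior. We use two immediate facts.

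**(A)** *If $j\notin\{i,l\}$, where $i=l$ is allowed, then some vertex lies on $C_i\cap C_l$ but not on $C_j$.*

If $i\ne l$, take any common point of $C_i$ and $C_l$. If $i=l$, take a common point of $C_i$ and a circle other than $C_i$ and $C_j$. Since the arrangement is simple, this point is not on $C_j$.

**(B)** *If $C_i$ and $C_j$ form a digon contained in the side $S$ of $C_j$, then no vertex on $C_i$ lies in $S$.*

Indeed, $C_i\cap S$ is an edge of the digon, and an edge contains no vertex.

### Step 1. Choosing signs

*All digons formed by a circle $C_j$ lie on the same side of it.* Suppose instead that $C_j$ forms a digon with $C_i$ on one side and a digon with $C_l$ on the other. The vertex given by (A) is not on $C_j$, and by (B) it is on neither side of $C_j$. This is impossible.

Let $C_j$ have centre $(a_j,b_j)$ and radius $r_j$, and put
$$f_j(x,y)=\pm\bigl((x-a_j)^2+(y-b_j)^2-r_j^2\bigr).$$
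Choose the sign so that $f_j>0$ on the digons formed by $C_j$, and choose it arbitrarily if there are none.

Write $i\sim j$ if $C_i$ and $C_j$ form a digon. That digon must be the set $\{f_i>0,\ f_j>0\}$, so there are exactly $2m$ ordered pairs $(i,j)$ with $i\sim j$. Fact (B) now reads:
$$i\sim j\quad\Longrightarrow\quad f_j\le0\ \text{ at every vertex on }C_i. \tag{1}$$

### Step 2. Drawing a graph

Let $u_j=\pm(1,-2a_j,-2b_j)\in\mathbb R^3$ be the vector of coefficients of $x^2+y^2$, $x$ and $y$ in $f_j$. It records everything about $f_j$ except the constant term. Distinct circles that meet have distinct centres, so any two of the vectors $u_j$ are linearly independent.

As nodes, take the $2n$ distinct points $\pm u_j/|u_j|$ of the unit sphere. For each ordered pair $(i,j)$ with $i\sim j$, join $u_i/|u_i|$ to $-u_j/|u_j|$ by the shorter great-circle arc $e_{ij}$. This arc consists of the unit vectors of the form $\alpha u_i-\beta u_j$ with $\alpha,\beta\ge0$. Its interior points are those with $\alpha,\beta>0$.

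We have drawn a simple bipartite graph $G$ with $2n$ nodes and $2m$ edges.

### Step 3. The drawing has no crossings

Suppose that an interior point of $e_{ij}$ lies on $e_{kl}$, where $(k,l)\ne(i,j)$. The four indices need not be distinct. Then
$$\alpha u_i-\beta u_j=\gamma u_k-\delta u_l\qquad\text{for some }\alpha,\beta>0\text{ and }\gamma,\delta\ge0 .$$
We have $i\neq k$ or $j\neq l$. Negating the equation exchanges the roles of $i$ and $j$, and those of $k$ and $l$, so we may assume that $j\ne l$.

By the definition of the vectors $u$, the equation says that the polynomial
$$h=\alpha f_i-\beta f_j-\gamma f_k+\delta f_l$$
is constant.

By (A), there is a vertex $p\in C_i\cap C_l$ with $f_j(p)\ne0$. Since $i\sim j$ and $l\sim k$, (1) gives $f_j(p)<0$ and $f_k(p)\le0$. Hence
$$h(p)=-\beta f_j(p)-\gamma f_k(p)>0 .$$
Now take any vertex $q\in C_j\cap C_k$. Since $j\sim i$ and $k\sim l$, (1) gives
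$$h(q)=\alpha f_i(q)+\delta f_l(q)\le0 .$$
So $h$ is not constant, a contradiction.

Thus two arcs can meet only at a common endpoint. Since isolated nodes do not affect planarity, $G$ is planar. By Euler's formula, a simple bipartite planar graph with $N\ge3$ nodes has at most $2N-4$ edges. Therefore $2m\le 4n-4$, that is, $m\le 2n-2$. $\qquad\blacksquare$

## 3. Remarks

The proof above does not depend on these remarks.

**1. Where the three lemmas went.** Up to a fixed linear change of coordinates, $u_j$ is a vector of homogeneous coordinates for the centre of $C_j$. Project the drawing back to the plane. If the digon formed by $C_i$ and $C_j$ is a lune, then $e_{ij}$ becomes the segment between the two centres. If it is a lens, then $e_{ij}$ becomes the rest of the line through them.

The lemmas used in [1] forbid three configurations:

* two lune segments that cross;
* two lens segments that are opposite sides of a convex quadrilateral;
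* a lens segment whose extension meets a lune segment.

These are three planar pictures of the single event excluded in Step 3.

**2. Touching pairs can be counted as well.** For $n\ge3$, the same proof shows that the number of digons plus the number of touching pairs is at most $2n-2$ (compare [2, Corollary 1]). If $C_i$ and $C_j$ touch, treat them as forming a digon that lies, for each of the two circles, on the side not met by the other. Then (B) holds trivially, so Step 1 again gives signs for which (1) holds. Steps 2 and 3 are unchanged.

This also proves the Theorem if one calls *every* face with two edges a digon. Two touching circles have just one such face. For $n\ge3$, the only additional faces are those bounded by two edges of the same circle. Every circle carries at least $n-1$ vertices, so this requires that $n=3$ and that the circle touch both of the others. Such a circle bounds at most one face of this kind and belongs to two touching pairs, while each touching pair contains two circles. Hence there are at most as many additional faces as touching pairs, and the bound $2n-2$ still holds.
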